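# The critical window for long-range random graphs on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two of $n$ vertices on a circle with probability $1-e^{-c/(2L)}$ whenever they are at distance at most $L$, where $c>1$. Berestycki and Pymar found a giant component when $L\ge(\log n)^{2+\xi}$ and none when $L=o(\log n)$, and asked what happens in between. We show that the transition occurs at $L=\kappa^{-1}(\log n-\frac12\log\log n)+O(1)$, where $\kappa=\kappa(c)$ is given by a variational formula. Above this window there is a unique giant component. Inside it, the macroscopic components are the arcs cut out by a Poisson process. Below it, we determine the size of the largest component to first order. The main step is an asymptotic formula, with its prefactor, for the probability of a disconnection on the line.

## 1. Introduction and results

### 1.1. Random graph results

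Place $n$ vertices on a circle. Join each pair at cyclic distance at most $L=L(n)\le n/2$ independently with probability $p=1-e^{-c/(2L)}$, and let $\Lambda^1\ge\Lambda^2\ge\cdots$ be the component sizes. Throughout, $c>1$ is fixed and $\theta$ is the positive root of $\theta=1-e^{-c\theta}$.

Berestycki and Pymar (2012, Theorem 1) proved that $\Lambda^1/n\to\theta$ and $\Lambda^2/n\to0$ in probability if $L\ge(\log n)^{2+\xi}$ for some $\xi>0$, and that $\Lambda^1=n^{o(1)}$ if $L=o(\log n)$. They left the intermediate range open, and predicted that $\Lambda^1/n$ jumps from $0$ to $\theta$ at some threshold. We locate this threshold up to a bounded number of values of $L$ and describe the transition.

For measurable $w:\mathbb R\to[0,1]$ put $Kw(x)=\frac c2\int_{x-1}^{x+1}w$. Let
$$\psi(a,h)=a\log\frac a{1-e^{-h}}+(1-a)\log\frac{1-a}{e^{-h}}\quad\text{if }a<1-e^{-h},$$
and $\psi(a,h)=0$ otherwise. Let $\mathcal T$ be the set of $w$ with $\liminf_{x\to-\infty}Kw\ge c\theta$ and $\lim_{x\to+\infty}Kw=0$. Define
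$$I(w)=\int_{\mathbb R}\psi(w,Kw),\qquad \kappa=\kappa(c)=\inf_{w\in\mathcal T}I(w).\tag{1}$$
We shall see that $0<\kappa\le c\theta/4$. A second constant $\chi=\chi(c)\in(0,\infty)$ is defined in (14) as a Gaussian expectation.

**Theorem 1.** *Suppose that $L\to\infty$, and put $\mu_n=\chi\,nL^{-1/2}e^{-\kappa L}$.*

(i) *If $\mu_n\to0$, then $\Lambda^1/n\to\theta$ and $\Lambda^2/n\to0$ in probability.*

(ii) *If $\mu_n\to\mu\in(0,\infty)$, then $(\Lambda^j/(\theta n))_{j\ge1}$ converges, in the sense of finite-dimensional distributions, to the ranked lengths of the arcs into which a Poisson process of rate $\mu$ divides a circle of length one. With fewer than two points, the sequence is $(1,0,0,\dots)$.*

(iii) *If $\mu_n\to\infty$, then $\Lambda^1\big/\big(\theta n\mu_n^{-1}\log\mu_n\big)\to1$ in probability.*

Limits may be taken along subsequences of $n$, so the theorem covers every sequence $L\to\infty$.

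**Corollary 1.** (i) *Let $s_n=\kappa L-\log n+\frac12\log\log n$. Then $\Lambda^1/n\to\theta$ in probability if and only if $s_n\to+\infty$, and $\Lambda^1/n\to0$ in probability if and only if $s_n\to-\infty$. If $s_n\to s$, then Theorem 1(ii) applies with $\mu=\chi\sqrt\kappa\,e^{-s}$.*

(ii) *Let $L\sim a\log n$ with $a>0$. There is $c_*(a)\in(1,\infty)$ such that, in probability, $\Lambda^1=n^{a\kappa(c)+o(1)}=o(n)$ for $1<c<c_*$ and $\Lambda^1/n\to\theta(c)$ for $c>c_*$.*

Thus at logarithmic range the giant component appears late and discontinuously as $c$ increases.

### 1.2. Disconnection on the line

Consider the same percolation on $\mathbb Z$. Let $E_N$ be the event that no open path joins $(-\infty,0]$ to $(N,\infty)$, and let $q_N=\mathbb P(E_N)$.

**Theorem 2.** *As $L\to\infty$, uniformly in $L^3\le N\le L^6$,*
$$q_N\sim\chi\,NL^{-1/2}e^{-\kappa L}.\tag{2}$$

On $E_N$, the clusters of the two half-lines interpenetrate without touching. Their densities follow a profile $u$ and its mirror image $v$, where $u$ is the minimizer in (1).

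For the lower bound we delete vertices independently with density $v$. This makes the profile $u$ typical for the left cluster, and the likelihood ratio is explicit. The tilt fixes the position of the cut to within $\sqrt L$ vertices, which accounts for the factor $NL^{-1/2}$.

For the upper bound we must show that these tilts capture almost all of $E_N$. Given either cluster, the other is an ordinary percolation cluster in its complement. Hence the pair satisfies the Euler–Lagrange equations of (1) up to a noise term, and we show that these equations are stable.

### 1.3. Relation to other work, and open problems

*Long-range percolation.* The closest earlier result is that of Berestycki and Pymar (2012), which we use when $L\ge(\log n)^3$. Penrose (1993) treated the spread-out limit in dimensions $d\ge2$. Chakraborty, Luh and Singh (2026) study the present graph near its connectivity threshold $p\approx\log n/(2L)$, where the mean degree diverges and the obstruction is an isolated vertex. Poisson cuts producing several giant components occur already on the ordinary cycle; see Easo and Hutchcroft (2021, Section 5).

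*Kac models and large deviations.* The picture of rare interfaces with an optimal profile comes from the one-dimensional Ising model with a Kac potential; see Cassandro, Orlandi and Presutti (1993) and De Masi, Orlandi, Presutti and Triolo (1994). Entropies like $\psi$ appear in the large deviation principle of Andreis, König, Langhammer and Patterson (2023) for inhomogeneous random graphs. Our uniqueness proof uses the sliding method of H. Berestycki and Nirenberg (1991). Resampling each of two disjoint clusters given the other is an idea of van den Berg, Häggström and Kahn (2006).

*Epidemic models.* Lemma 1 is a form of the hair-trigger effect [Diekmann (1978)]. In Lemma 6, the threshold construction is that of Sellke (1983), and the product identity is of the type found by Ball (1986) and Picard and Lefèvre (1990). The convex comparison is a known property of multiplicative systems [Karagulyan (2020)]. We prove the versions that we need.

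*Open problems.* We have no closed form for $\kappa$ or $\chi$, and we do not treat the regime in which $c\downarrow1$ as $L\to\infty$.

*Organization of the paper.* Section 2 solves the variational problem. Section 3 collects estimates on the cluster of a half-line. Theorem 2 is proved in Section 4, and Theorem 1 and its corollary in Section 5.

## 2. The variational problem

Since $c(1-\theta)<1$, we may fix $\gamma>0$ with $c(1-\theta)<e^{-2\gamma}$. Put $\alpha=\gamma/4$. Constants $C$ depend only on $c$, and subscripts indicate further dependence.

### 2.1. Existence of a minimizer

Give the measurable functions $w:\mathbb R\to[0,1]$ the weak* topology, which is compact and metrizable. If $w_k\to w$, then $Kw_k\to Kw$ locally uniformly. For $0\le v<1$ let
$$\varphi(a,h,v)=a\log(1-v)+(1-a)\log\big(1+v(e^h-1)\big).\tag{3}$$
This function is concave in $v$, and $\sup_v\varphi=\psi$, the optimal value being $v=(1-a/(1-e^{-h}))_+$. It is convex in $h$, with $0\le\partial_h\varphi\le1$. Thus $\psi$ is convex, nondecreasing and 1-Lipschitz in $h$.

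Let $\mathcal D$ be the countable set of compactly supported piecewise linear functions $f:\mathbb R\to[0,1)$ with rational vertices. Truncating and then approximating the optimal $v$ gives
$$I(w)=\sup_{f\in\mathcal D}\int\varphi(w,Kw,f).\tag{4}$$
Each integral in (4) is continuous in $w$, so $I$ is lower semicontinuous. Also, if $I(w)<\infty$, then $I$ vanishes at every limit point of $w(\cdot+y)$ as $|y|\to\infty$.

**Lemma 1.** (i) *For $\rho\in(1/c,1]$ there are $x_*,\varepsilon_*>0$ with the following property. If $f>0$ is continuous and $f\ge\rho K(1-e^{-f})$ on $[y-x_*,y+x_*]$, then $f(y)\ge\varepsilon_*$.*

(ii) *If $w\ge1-e^{-Kw}$, that is, if $I(w)=0$, then $w=0$ or $w\ge\theta$.*

(iii) *If $w\le1-e^{-Kw}$, then $w\le\theta$.*

*Proof.* (i) Choose $k\in(0,1)$ and $\varepsilon_*$ so that
$$\rho'=\rho c\,\frac{\sin k}{k}\,\frac{1-e^{-\varepsilon_*}}{\varepsilon_*}>1.$$
Let $x_*=\pi/(2k)$ and $\phi(x)=\cos(k(x-y))\mathbf 1_{|x-y|\le x_*}$. Then $K\phi\ge c\frac{\sin k}k\phi$. Let $s>0$ be maximal with $s\phi\le f$. If $s\le\varepsilon_*$, the hypothesis gives $f\ge\rho's\phi$, a contradiction. Hence $f(y)\ge s>\varepsilon_*$.

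(ii) The function $f=Kw$ satisfies $f\ge K(1-e^{-f})$. If it is positive somewhere, it is positive everywhere. Then $f_*=\inf f>0$ by (i), and $f_*\ge c(1-e^{-f_*})$ forces $f_*\ge c\theta$.

(iii) The supremum $f^*$ of $Kw$ satisfies $f^*\le c(1-e^{-f^*})$, so $f^*\le c\theta$. ∎

Taking $w=\theta\mathbf 1_{(-\infty,0)}$ shows that $\kappa\le c\theta/4$. Call a sequence $(w_k)$ in $\mathcal T$ *cheap* if $\sum_{j\le r}I(w^j)\le\kappa$ whenever, along a subsequence, $w_k(\cdot+y^j_k)\to w^j$ for $j\le r$ and $|y^i_k-y^j_k|\to\infty$ for $i\ne j$. Minimizing sequences are cheap, by (4).

**Lemma 2.** *We have $\kappa>0$. If $(w_k)$ is cheap, then along a subsequence there are $y_k$ such that $w_k(\cdot+y_k)$ converges to a minimizer in (1). Moreover, for any $z_k\to+\infty$, we have $w_k(\cdot+y_k+z_k)\to0$, and all limit points of $w_k(\cdot+y_k-z_k)$ are at least $\theta$.*

*Proof.* By compactness and Lemma 1(ii), there is $\iota>0$ such that $I(w)\ge\iota$ whenever $Kw(0)=c\theta/2$. In particular $\kappa\ge\iota$.

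Let $Z_k=\{x:Kw_k(x)=c\theta/2\}$, which is nonempty. A family of mutually diverging sequences taken from $Z_k$ has at most $\kappa/\iota$ members. Along a subsequence, choose such a family $y^1_k<\dots<y^r_k$ with $r$ maximal. Then $Z_k$ stays within bounded distance of these points, so $Kw_k-c\theta/2$ has constant sign in each of the $r+1$ remaining gaps.

The first sign is $+$ and the last is $-$. After a further extraction, some $y^j_k$ has sign $+$ on its left and $-$ on its right, and $w_k(\cdot+y_k^j)$ converges to some $w$. We have $I(w)\le\kappa$, with $Kw\ge c\theta/2$ near $-\infty$ and $Kw\le c\theta/2$ near $+\infty$. Lemma 1(ii), applied to the limits of translates of $w$, gives $w\in\mathcal T$. Hence $I(w)=\kappa$.

By cheapness, $I$ vanishes at all limits taken at diverging distance from $y^j_k$. So $r=1$, and the sign of $Kw_k-c\theta/2$ selects the alternative in Lemma 1(ii). ∎

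### 2.2. Uniqueness and stability

Let $\Phi(h,g)=(e^h-1)/(e^h+e^g-1)$. A *front* is a pair of functions $0<h,g<c\theta$ such that
$$h=K\Phi(h,g),\qquad g=K\Phi(g,h),\tag{5}$$
with $(h,g)\to(c\theta,0)$ at $-\infty$ and $(h,g)\to(0,c\theta)$ at $+\infty$. Fronts are smooth, because $K$ gains a derivative.

**Lemma 3.** *Every minimizer $u$ equals $\Phi(h,g)$ almost everywhere for some front.*

*Proof.* Let $h=Ku$. Suppose that $u=0$ on a bounded set $S$ of positive measure on which $h$ is bounded away from $0$. Then
$$I(u+\varepsilon\mathbf 1_S)-I(u)\le|S|\,\varepsilon\log\varepsilon+O(\varepsilon)<0$$
for small $\varepsilon$, which is impossible. So $u>0$ a.e. on $\{h>0\}$, and it follows that $h>0$ everywhere.

The function $\psi$ is $C^1$ for $a,h>0$. Put
$$v=\partial_h\psi(u,h)=\Big(1-\frac u{1-e^{-h}}\Big)_+,\qquad g=-\partial_a\psi(u,h)=\log_+\frac{(1-u)(e^h-1)}u .$$
Decreasing $u$ on bounded sets where it is bounded away from $0$ shows that $g\ge Kv$ a.e. Increasing it shows that $g\le Kv$ a.e. on $\{u<1\}$. On $\{u=1\}$ we have $g=0$. Thus $g=Kv$.

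The sets $\{v>0\}$ and $\{g>0\}$ agree, and have positive measure since $I(u)>0$. Hence $g>0$ everywhere. Solving the last display gives $u=\Phi(h,g)$ and $v=\Phi(g,h)$.

Since $\Phi(h,g)<1-e^{-h}$, Lemma 1(iii) gives $u,v<\theta$. At $-\infty$ we therefore have $h\to c\theta$. Then $u\to\theta$, because $u$ is Lipschitz, and so $g\to0$. At $+\infty$ we have $h\to0$ and $g\ge K(e^{-h}(1-e^{-g}))$. By Lemma 1(i), $g_*=\liminf_{+\infty}g$ is positive. Since $g_*\ge c(1-e^{-g_*})$, we get $g\to c\theta$. ∎

In the variable $U=(h,-g)$, system (5) reads $U=K\Psi(U)$. With $u=\Phi(h,g)$ and $v=\Phi(g,h)$, the Jacobian of $\Psi$ is
$$M=\begin{pmatrix}(1-u)(1-v)&u(1-u)\\ v(1-v)&(1-u)(1-v)\end{pmatrix}.\tag{6}$$
Its entries are positive when $h,g>0$.

We use the following fact, which follows by iterating its hypothesis. If $z\ge0$ is locally bounded, $z=O(e^{\gamma x})$ at $+\infty$, and $z(x)\le e^{-2\gamma}\sup_{|y-x|\le1}z(y)$ for $x>x_0$, then
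$$z(x)\le e^{-2\gamma(x-x_0)}\sup_{[x_0-1,x_0]}z\qquad(x>x_0).\tag{7}$$

**Lemma 4.** *The front is unique up to translation. It satisfies $h'<0<g'$ and $|U'|+|U''|\le Ce^{-2\gamma|x|}$. Every solution of $Z=K(MZ)$ with $Z=O(e^{\gamma|x|})$ is a multiple of $U'$.*

*Proof.* At the limiting states $U_\pm$, the matrix $M$ is triangular with diagonal entries $1-\theta$. So there are positive vectors $\mathbf e_\pm$ and small convex neighborhoods $O_\pm$ of $U_\pm$ in $[0,c]\times[-c,0]$ on which $cM\mathbf e_\pm\le e^{-2\gamma}\mathbf e_\pm$.

Suppose that $Z=K(\tilde MZ)$ with $\tilde M\ge0$ and $Z=O(e^{\gamma|x|})$, and that on $[x_0-1,\infty)$ the matrix $\tilde M$ is an average of values of $M$ on $O_+$. Apply (7) to the largest component of $Z_-/\mathbf e_+$, and then to that of $|Z|/\mathbf e_+$. We obtain the first two of the following facts.

- (a) If $Z\ge0$ on $[x_0-1,x_0]$, then $Z\ge0$ on $[x_0,\infty)$.
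- (b) $Z=O(e^{-2\gamma x})$ at $+\infty$.
- (c) If $Z\ge0$ everywhere and $\tilde M$ has positive entries, then $Z\equiv0$ or both components of $Z$ are everywhere positive.

Fact (c) holds because a zero at $x$ forces $Z=0$ on $[x-1,x+1]$. The analogs of (a) and (b) hold at $-\infty$.

Let $U,\tilde U$ be fronts and $U^s=U(\cdot-s)$. The difference $U^s-\tilde U$ solves a linear equation of the above form. Choose $x_0$ so that both fronts lie in $O_\pm$ for $\pm x\ge x_0-1$. For large $s$ we have $U^s>\tilde U$ on $[-x_0,s+x_0]$, since $U_+<U,\tilde U<U_-$. By (a), $U^s\ge\tilde U$ everywhere.

Let $s^*$ be the least number such that this inequality holds for all $s\ge s^*$. It is finite, because $U^s\to U_+$ as $s\to-\infty$. If $U^{s^*}\ne\tilde U$, the inequality is strict by (c). It then persists on any compact interval for $s$ near $s^*$, and hence everywhere by (a), contradicting the choice of $s^*$. This proves uniqueness.

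Taking $\tilde U=U$ gives $s^*=0$, so $U$ is nonincreasing. Now $Z_0=-U'$ is a bounded nonnegative solution of $Z=K(MZ)$. It is positive by (c) and decays by (b). The bound on $U''$ follows by differentiating (5) twice.

Finally, given a solution $Z$, let $s$ be the least number with $sZ_0\ge Z$ on $[-x_0,x_0]$. Then $sZ_0-Z\ge0$ everywhere by (a), and it vanishes by (c). ∎

From now on $(h,g)$ is the front with $h(0)=g(0)$, and $u=\Phi(h,g)$, $v=\Phi(g,h)$. By uniqueness, $v(x)=u(-x)$. Put $D=1-u-v$. Then
$$u=(1-v)(1-e^{-h}),\qquad D=(1-v)e^{-h},\qquad u,h\le Ce^{-2\gamma x}.\tag{8}$$
The function $D$ is bounded away from zero and tends to $1-\theta$ at both ends.

**Lemma 5.** (i) *If $w=(1-v)(1-e^{-Kw})$ and $\liminf_{-\infty}Kw\ge c\theta$, then $w=u$.*

(ii) *There are $\rho<1$ and $\varepsilon>0$ such that $\omega=h+\varepsilon e^{-\alpha x}$ satisfies $K(D\omega)\le\rho\omega$.*

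*Proof.* (i) The function $\tilde h=Kw$ is positive, and tends to $c\theta$ at $-\infty$ by Lemma 1(iii). Put $z=|\tilde h-h|$. Then $z\le K(\tilde Dz)$, where $\tilde D$ is the slope of $s\mapsto(1-v)(1-e^{-s})$ between $h$ and $\tilde h$.

Since $\limsup\tilde D\le1-\theta$ at both ends, (7) shows that $z$ is integrable. By strict concavity, $h\tilde D<u$. As $K$ is symmetric, $\int uz\le\int h\tilde Dz$. Therefore $z=0$.

(ii) We have $Dh<u$, so $K(Dh)<h$. Outside a compact interval, $K(De^{-\alpha\cdot})\le e^{-\gamma}e^{-\alpha x}$. Choose $\varepsilon$ so that $K(D\omega)<h$ on that interval. Outside it, $\omega-K(D\omega)\ge\varepsilon(1-e^{-\gamma})e^{-\alpha x}$. Since $\omega\le Ce^{-\alpha x}$, the claim follows. ∎

## 3. The cluster of a half-line

We now work on $\mathbb Z$. Let $J_{ij}=\frac c{2L}\mathbf 1_{0<|i-j|\le L}$. Let $A$ be the set of vertices connected to $(-\infty,0]$, and put $a=\mathbf 1_A$ and $H=Ja$. Almost surely $A$ is bounded above. Note that $0\le H\le c$ and $|H_{i+1}-H_i|\le c/L$.

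Given $r_i\in[0,1]$, let $\mathbb P^r$ be the law of $A$ when each vertex $i\ge1$ is first deleted independently with probability $1-r_i$. Define
$$F_i(s)=r_i(1-e^{-s}),\qquad m_i=\frac{a_i-F_i(H_i)}{1-F_i(H_i)}\in[1-e^c,1].$$
Thus $m_i=1$ on $A$, and in particular for $i\le0$. Write $m^+=m\mathbf 1_{\{i\ge1\}}$.

**Lemma 6.** (i) *If $r=1-f$ with $f_i<1$, then $d\mathbb P^r/d\mathbb P=\exp\sum_{i\ge1}\varphi(a_i,H_i,f_i)$.*

(ii) *$\mathbb E^r\prod_{i\in S}m_i=0$ for every finite nonempty $S\subset[1,\infty)$.*

(iii) *Let $\bar H_i\in(0,c]$ be constants, and let $\tilde m_i$ be independent centered variables with values in $\{1-e^{\bar H_i},1\}$. If $f\ge0$ depends on finitely many coordinates $i\ge1$ and is convex in each of them, then*
$$\mathbb E^r[f(m);\,H_i\le\bar H_i\text{ for all }i\ge1]\le\mathbb Ef(\tilde m).$$

*Proof.* (i) The $\mathbb P^r$-probability of a given set $A$ is
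$$\pi(A)\prod_{i\in A,\,i\ge1}r_i\ \prod_{i\notin A}(1-r_i+r_ie^{-H_i}).$$
Here $\pi(A)$ is the probability that the edges inside $A$ connect all of $A$ to the half-line, and it does not depend on $r$.

(ii) Take independent thresholds $\xi_i\in(0,\infty]$ with distribution functions $F_i$. Start from $(-\infty,0]$, and repeatedly add every $i$ for which $\xi_i\le(J\mathbf 1_{A'})_i$, where $A'$ is the current set. By the lack of memory of the exponential law, this has the same transition probabilities as breadth-first search. So the final set has law $\mathbb P^r$.

Let $A^S$ be the final set when the thresholds in $S$ are replaced by $\infty$. Then $A\cap S=\varnothing$ if and only if $\xi_i>(J\mathbf 1_{A^S})_i$ for all $i\in S$, and in that case $A=A^S$. Conditioning on the thresholds outside $S$ gives
$$\mathbb E\prod_{i\in S}(1-m_i)=\mathbb E\prod_{i\in S}\frac{1-a_i}{1-F_i(H_i)}=1 .$$
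Inclusion–exclusion yields (ii). This argument applies to any threshold laws with $F_i(c)<1$.

(iii) Replace $\xi_i$ by $\infty$ whenever $\xi_i>\bar H_i$, and replace $F_i(s)$ by $F_i(s\wedge\bar H_i)$. On the event in question, neither $A$ nor $m$ changes. In the new model (ii) holds, and $m_i\in[1-e^{\bar H_i},1]$ always.

On this box, $f$ is bounded by the multi-affine function that agrees with it at the corners. By (ii), that function has the same expectation at $m$ as at $\tilde m$. ∎

Given an integer $t$, put $x_i=(i-t)/L$, and write $\phi_i=\phi(x_i)$ for a function $\phi$ on $\mathbb R$. A sequence $f$ *viewed from $t$* is the function $x\mapsto f_{t+\lceil Lx\rceil}$. Define
$$\|f\|=\sup_ie^{\alpha x_i}|f_i|,\qquad \Sigma f(x)=L^{-1/2}\sum_{x_i\ge x}f_i,\qquad [f]=\sup_xe^{\alpha x}|\Sigma f(x)|.$$
For bounded Lipschitz $\phi$ we have
$$[f]\le C\sqrt L\,\|f\|,\qquad \sqrt L\,\|Jf\|\le C[f],\qquad[\phi f]\le C_\phi[f],\tag{9}$$
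the last by summation by parts.

Call $f$ *flat* if its sum over every interval of length at most $L$ is at most $L^{2/3}$ in absolute value. If $f$ is flat and $f'$ is bounded with increments $O(1/L)$, then $ff'\to0$ weakly as $L\to\infty$, viewed from anywhere. By Lemma 6(iii) and Hoeffding's bound, a given such interval violates flatness of $m^+$ with probability at most $2e^{-L^{1/3}/C}$.

**Lemma 7.** *Fix $x_0\ge1$. Suppose that $t\ge0$ and that $(Jr)_i\le e^{-2\gamma}$ whenever $x_i>x_0$. Then $\mathbb P^r([m^+]>R)\to0$ as $R\to\infty$, uniformly in $L$, $t$ and $r$. On the event $[m^+]\le R$ we have $\max A\le t+C_RL\log L$.*

*Proof.* A vertex $j\ge1$ of $A$ is undeleted and has an open edge to a vertex that reaches the half-line without using $j$. Hence $\mathbb Ea_j\le r_j\mathbb EH_j$. It follows that $\mathbb EH_i\le e^{-2\gamma}\max_{|j-i|\le L}\mathbb EH_j$ for $x_i>x_0$. As in (7), $\mathbb EH_i\le C_{x_0}e^{-2\gamma x_i}$.

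Since $H_i\le H_j+H_{j+L}$ for $j\le i\le j+L$, Markov's inequality shows that
$$H_i\le\bar H_i:=\min(c,R'e^{-\gamma x_i})\quad\text{for all }i,$$
with probability at least $1-C_{x_0}/R'$. On this event $m_i=0$ beyond a deterministic point.

The variance of $\tilde m_i$ is at most $C\bar H_i$. By Lemma 6(iii) and Doob's inequality, the second moment of $\sup_{x\ge k}|\Sigma m^+(x)|$ on this event is at most $C_{R'}e^{-\gamma k}$ for $k\ge0$, and at most $C_{R'}(1+|k|)$ for $k<0$. Multiplying by $e^{2\alpha k}$ and summing over $k\in\mathbb Z$ proves the first claim.

For the second, note that $1=m_i\le2R\sqrt L\,e^{-\alpha x_i}$ when $i\in A$ and $i\ge1$. ∎

## 4. Proof of Theorem 2

Given a center $t$, put
$$\delta=a-u,\qquad\Delta=H-h=J\delta+d,\qquad d=Ju-h.$$
By the trapezoid rule and Lemma 4,
$$d_i=L^{-1}\bar d(x_i)+O(L^{-2}e^{-\gamma|x_i|}),\qquad\bar d(x)=\tfrac c4\big(u(x+1)+u(x-1)-2u(x)\big).\tag{10}$$
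The mirror image of (10) holds for $Jv-g$.

### 4.1. The tilted measure

Let $t=t(L)\in[L^2,L^6]$, and let $\mathbb Q=\mathbb P^r$ with $r_i=1-v_i$. Then $F_i(h_i)=u_i$ by (8). Put $\eta=(1-u)m$, and let $\tilde D_i\in[0,1]$ be the slope of $F_i$ between $h_i$ and $H_i$. The identity $1-a=(1-m)(1-F(H))$ gives
$$\delta=\eta+(1-m)\tilde D\Delta,\qquad\Delta=J\eta+d+J\big((1-m)\tilde D\Delta\big).\tag{11}$$
By (9),
$$[\delta]\le R\quad\Longrightarrow\quad\sqrt L\,\|\Delta\|+[\eta]+[m]\le C_R.\tag{12}$$

**Lemma 8.** *Under $\mathbb Q$, $[m]$ is tight and $m^+$ is flat with high probability. For any sequence of configurations with $[m]\le R$ and $m^+$ flat, we have $a\to u$ viewed from $t$, and $[\delta]\le C_R$ for large $L$.*

*Proof.* Since $t\ge L^2$, we have $[m-m^+]=o(1)$. Lemma 7 applies because $c(1-\theta)<e^{-2\gamma}$. It gives tightness, and shows that with high probability $m$ vanishes beyond $2L^6$. Flatness follows from a union bound.

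Now fix a sequence of configurations as in the statement. We have $a=F(H)+(1-F(H))m$. View $a$ from points $i=i(L)$ with $x_i\to-\infty$. By flatness, every limit point satisfies $w\ge1-e^{-Kw}$. By Lemma 1(ii), $H_i$ has no limit point in $(0,c\theta)$.

Since $H=c$ far to the left and $H$ moves in steps $O(1/L)$, it follows that $\liminf H_i\ge c\theta$ whenever $x_i\to-\infty$. Every limit point of $a$ viewed from $t$ therefore satisfies the hypotheses of Lemma 5(i), and equals $u$.

Consequently $\tilde D\to D$ locally uniformly. Using $\tilde D\le1-v$ on the right and the lower bound for $H$ on the left, we also get $\tilde D\le(1+o(1))D$ uniformly on $\mathbb Z$. As $0\le1-m\le1-m^+$, flatness and Lemma 5(ii) give
$$J\big((1-m)\tilde D\omega\big)\le(\rho+o(1))\,\omega$$
uniformly. Since $\omega\asymp e^{-\alpha x}$ and $\|\Delta\|<\infty$, (11) yields $\|\Delta\|\le C(\|J\eta\|+\|d\|)\le C_RL^{-1/2}$. The bound on $[\delta]$ follows from (9) and (11). ∎

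By Lemma 6(i),
$$\frac{d\mathbb P}{d\mathbb Q}=e^{-\kappa L+X},\qquad X=\kappa L-\sum_{i\ge1}\varphi(a_i,H_i,v_i).$$
We measure the position of the cut by
$$T=\max\Big\{j:\ |A\cap[j,\infty)|\ge\sum_{i\ge0}u(i/L)\Big\},$$
which does not depend on $t$.

To describe the limit of $(X,T)$, let $\beta$ be a two-sided Brownian motion. Put $\sigma=\sqrt{u(1-u)}$, $\nu=v/(1-u)$, and
$$\mathcal B(x)=\int_x^\infty\sigma\,\mathrm d\beta,\qquad\mathcal E(x)=\frac c2\int_{x-1}^{x+1}\sigma\,\mathrm d\beta,\qquad\mathcal V(x)=\frac c2\int_{x-1}^{x+1}\nu\sigma\,\mathrm d\beta .$$
By Lemma 5(ii), the equation $\mathcal W=\mathcal E+K(D\mathcal W)$ has a unique solution with $\mathcal W=O(e^{-\alpha x})$ on $\mathbb R$, given by the Neumann series. Let $\mathcal S=\mathcal B(0)+\int_0^\infty D\mathcal W$, and
$$\mathcal X=-\int v\bar d+\frac c2\iint_{|x-y|\le1}\nu(x)\sigma(x)\sigma(y)\,\mathrm d\beta(x)\mathrm d\beta(y)+\int D\mathcal V\mathcal W+\frac12\int D\nu\mathcal W^2,\tag{13}$$
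where the double integral is a Wiener–Itô integral. Define
$$\chi=\mathbb E\big[e^{\mathcal X};\ 0\le\mathcal S<u(0)\big].\tag{14}$$
The Neumann series shows that $\mathcal S=\int\phi\sigma\,\mathrm d\beta$ with $\phi\ge\mathbf 1_{[0,\infty)}$. So $\mathcal S$ is a nondegenerate Gaussian variable and $\chi>0$. Finiteness of $\chi$ is proved in Section 4.3.

**Lemma 9.** *Under $\mathbb Q$, the pair $(X,(T-t)/\sqrt L)$ converges in distribution to $(\mathcal X,\mathcal S/u(0))$. For each $R$,*
$$\limsup_{L\to\infty}\mathbb E_{\mathbb Q}\big[e^{2X};[\delta]\le R\big]\le C_R.$$

*Proof.* **Step 1: the noise.** We use the method of McLeish (1974). Let $\phi$ be a compactly supported step function, and put $\Pi=\prod_j(1+\mathrm iL^{-1/2}\phi_j\eta_j)$. This variable is uniformly bounded and has mean one by Lemma 6(ii). Moreover,
$$\exp\Big(\mathrm iL^{-1/2}\sum\phi_j\eta_j\Big)=\Pi\exp\Big(-\frac1{2L}\sum\phi_j^2\eta_j^2+o(1)\Big).$$
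Since $\eta=\delta+O(|\Delta|)$ and $\delta^2=(1-2u)a+u^2$, Lemma 8 gives $L^{-1}\sum\phi_j^2\eta_j^2\to\int\phi^2\sigma^2$ in probability. So the increments of $\Sigma\eta$ converge jointly to those of $\mathcal B$.

The modulus of continuity of $\Sigma\eta$ on a compact interval is a convex function of $m$. By Lemma 6(iii), its mean is at most that for a sum of independent bounded centered variables. Together with tightness of $[\eta]$, this gives $\Sigma\eta\Rightarrow\mathcal B$ locally uniformly.

Along subsequences, Skorokhod's representation lets us assume that this convergence is almost sure, that $[m]$ stays bounded, and that $m^+$ is eventually flat. Then $\sqrt L\,J\eta\to\mathcal E$ locally uniformly. The last term in (11), multiplied by $\sqrt L$, is locally equi-Lipschitz. Every limit point of $\sqrt L\,\Delta$ is $O(e^{-\alpha x})$ and solves the equation for $\mathcal W$. Thus, locally uniformly,
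$$\sqrt L\,\Delta\to\mathcal W,\qquad\Sigma\delta(x)\to\mathcal B(x)+\int_x^\infty D\mathcal W.$$
With the usual sign convention for $j<t$,
$$T\ge j\iff\Sigma\delta(x_j)\ge L^{-1/2}\sum_{t\le i<j}u_i.\tag{15}$$
Hence $(T-t)/\sqrt L\to\mathcal S/u(0)$.

**Step 2: expansion of $X$.** We work on the event $[\delta]\le R$, and all errors are uniform on it. The terms $i\le0$ may be added to the sum defining $X$ at cost $o(1)$. The trapezoid rule gives $\sum_i\varphi(u_i,h_i,v_i)=\kappa L+o(1)$.

At a given site put $\ell(s)=\log(1+v(e^s-1))$. Direct calculation gives
$$\ell(h)-\log(1-v)=g,\qquad\ell'(h)=\nu,\qquad\ell''(h)=\frac{\nu D}{1-u},\qquad|\ell'''|\le Cv.$$
Also $1-a=(1-m)(1-u-D\Delta+O(\Delta^2))$. Therefore
$$\begin{aligned}\varphi(a,H,v)-\varphi(u,h,v)&=-g\delta+(1-a)(\ell(H)-\ell(h))\\&=-g\delta+(1-m)\big(v\Delta-\tfrac12D\nu\Delta^2\big)+O(v|\Delta|^3).\end{aligned}$$
The cubic errors sum to $O(L^{-1/2})$ by (12). By (10) and summation by parts,
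$$\sum(v\Delta-g\delta)=\sum vd+\sum(Jv-g)\delta=\int v\bar d+o(1),\qquad\sum\nu\eta d=o(1).$$
Since $vm=\nu\eta$, substituting (11) into $\sum vm\Delta$ yields
$$X=-\int v\bar d+\sum\nu\eta\,J\eta+\sum(1-m)\tilde D\Delta\,J(\nu\eta)+\frac12\sum(1-m)D\nu\Delta^2+o(1).\tag{16}$$
The summands in the last two sums are bounded by $C_RL^{-1}e^{-2\alpha x_i}\min(1,e^{\gamma x_i})$. These sums are therefore bounded. In the coupling of Step 1, they converge to the last two terms of (13).

**Step 3: the quadratic term.** Let $k_\varepsilon$ be smooth and supported in $[-1,1]$, with $0\le k_\varepsilon\le c/2$, $k_\varepsilon(0)=0$, and $k_\varepsilon=c/2$ on $\varepsilon\le|x|\le1-\varepsilon$. Put $\Gamma(x,y)=\nu(x)k_\varepsilon(x-y)$. Then
$$\sum\nu\eta\,J\eta=\iint\partial_x\partial_y\Gamma(x,y)\,\Sigma\eta(x)\Sigma\eta(y)\,\mathrm dx\,\mathrm dy+\mathcal R_\varepsilon,$$
where
$$\mathcal R_\varepsilon=\sum_{i\ne j}\nu_i\big(J_{ij}-L^{-1}k_\varepsilon(x_i-x_j)\big)\eta_i\eta_j .$$
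The integral is bounded by $C_{R,\varepsilon}$. It converges to the Wiener–Itô integral of $\Gamma(x,y)\sigma(x)\sigma(y)$, with no trace term because $\Gamma$ vanishes on the diagonal. As $\varepsilon\to0$, this converges in $L^2$ to the second term of (13).

To bound $\mathcal R_\varepsilon$ we use the following consequence of the Hanson–Wright inequality [Rudelson and Vershynin (2013), Theorem 1.1]. If $Z_i$ are independent and centered with sub-Gaussian norms at most $s_i$, then $\mathbb E\exp|\sum_{i\ne j}B_{ij}Z_iZ_j|\le2$ whenever $\sum B_{ij}^2s_i^2s_j^2$ is below an absolute constant.

On $[\delta]\le R$, for large $L$, we have $H_i\le\bar H_i:=\min(c,Ce^{-\alpha x_i})$. The corresponding $\tilde m_i$ equals $1$ with probability at most $\bar H_i$, and is otherwise $O(\bar H_i)$. So we may take $s_i^2=C/(1+x_i^+)$. For the coefficients of $\mathcal R_\varepsilon$,
$$\sum B_{ij}^2s_i^2s_j^2\le C(\varepsilon+L^{-1})\,L^{-1}\sum_i\frac{\nu_i^2}{(1+x_i^+)^2}\le C(\varepsilon+L^{-1}).$$
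Terms with $i\le0$ or $j\le0$ contribute $o(1)$ to $\mathcal R_\varepsilon$, and $m$ vanishes beyond $2L^6$. The function $e^{y|\mathcal R_\varepsilon|}$ is convex in each $m_i$. Lemma 6(iii) now shows that, for every $y>0$ and every sufficiently small $\varepsilon$,
$$\limsup_{L\to\infty}\mathbb E_{\mathbb Q}\big[e^{y|\mathcal R_\varepsilon|};[\delta]\le R\big]\le2 .$$
Taking $y=2$ proves the moment bound. Letting $y\to\infty$, and using tightness of $[\delta]$, shows that $\mathcal R_\varepsilon$ is negligible as $\varepsilon\to0$. The convergence in distribution follows. ∎

Let $L^3\le N\le L^6$ and $\tau=\lfloor\sqrt L\rfloor$. Let $\mathcal A_R$ be the union, over $t\in\tau\mathbb Z\cap[L^2,N-L^2]$, of the disjoint events
$$\{t\le T<t+\tau,\ [\delta]\le R\text{ with center }t\}.$$
For large $L$ we have $\mathcal A_R\subset E_N$, by (12) and Lemma 7. Each of these $(1+o(1))NL^{-1/2}$ events has probability
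$$e^{-\kappa L}\,\mathbb E_{\mathbb Q}\big[e^X;\,t\le T<t+\tau,\,[\delta]\le R\big].$$
Lemmas 8 and 9 hold for every sequence $t(L)$, and so uniformly in $t$. With $\Theta=NL^{-1/2}e^{-\kappa L}$, they give
$$\lim_{R\to\infty}\liminf_{L\to\infty}\frac{\mathbb P(\mathcal A_R)}\Theta\ge\chi,\qquad\limsup_{L\to\infty}\frac{\mathbb P(\mathcal A_R)}\Theta\le\min(\chi,C_R).\tag{17}$$
In particular, $q_N\ge e^{-\kappa L}$ for large $L$.

### 4.2. Locating the cut

Let $\hat{\mathbb P}=\mathbb P(\cdot\mid E_N)$. Let $B$ be the cluster of $(N,\infty)$, and put $b=\mathbf 1_B$, $G=Jb$ and $z=1-a-b$. Under $\hat{\mathbb P}$, conditionally on $B$, the set $A$ has law $\mathbb P^r$ with $r=1-b$. The same holds with $A$ and $B$ exchanged, after the reflection $i\mapsto N+1-i$.

From now on $m$ and $m'$ denote the noise variables of Section 3 for these two conditional laws:
$$m=a-z(e^H-1),\qquad m'=b-z(e^G-1).$$
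Let $m^+$ and $m'^+$ be their restrictions to $[1,N]$. Put $Y=1-m-m'=z(e^H+e^G-1)$, which is nonnegative and bounded. We have the exact equations
$$a=m+Y\Phi(H,G),\qquad b=m'+Y\Phi(G,H).\tag{18}$$
Define $t_A=\min\{i:H_i\le h(0)\}$ and $t_B=\max\{i:G_i\le g(0)\}$. We use the center $t=t_A$ unless stated otherwise.

**Lemma 10.** *There are events $\mathcal G_L$ with $\hat{\mathbb P}(\mathcal G_L)\to1$ on which $m^+$ and $m'^+$ are flat, $\max A>4L^2$ and $\min B\le N-4L^2$. They can be chosen so that, for every sequence of configurations in $\mathcal G_L$:*

(i) *$t_A-t_B=o(L)$, and $a\to u$, $b\to v$ viewed from $t$.*

(ii) *If $x_i\to+\infty$, then $H_i\to0$ and $\liminf G_i\ge c\theta$. If $x_i\to-\infty$, the same holds with $H$ and $G$ exchanged.*

*Proof.* Flatness follows from the conditional laws and a union bound.

The interval $[1,N]$ contains $k=\lfloor N/(5L^2)\rfloor$ independent translates of $E_{4L^2}$, each of which implies $E_N$. Hence $q_N\ge\frac12\min(1,kq_{4L^2})$. Also $q_{4L^2}\to0$, by Lemma 8 with center $5L^2$, since deleting vertices only shrinks $A$. Thus
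$$\hat{\mathbb P}(\max A\le4L^2)=q_{4L^2}/q_N\to0,$$
and symmetrically for $B$.

Enumerate $\mathcal D$ and fix an integer $k$. Consider sums $f$ of at most $k$ functions of the form $i\mapsto\phi((i-s)/L)$ with disjoint supports, where $\phi$ is among the first $k$ elements of $\mathcal D$ and $s\in[-N,2N]$ is an integer. There are polynomially many such sums.

The terms $\varphi(a_i,H_i,f_i)$ with $i\le0$ are nonpositive. By Lemma 6(i) and Markov's inequality, each $f$ satisfies
$$\sum_{i\in\mathbb Z}\varphi(a_i,H_i,f_i)\le(\kappa+1/k)L\tag{19}$$
except on an event of $\mathbb P$-probability at most $e^{-(\kappa+1/k)L}$. As $q_N\ge e^{-\kappa L}$, all these inequalities hold with $\hat{\mathbb P}$-probability tending to one. This remains true if $k=k(L)\to\infty$ slowly enough. We include them, and their reflections for $B$, in $\mathcal G_L$.

Take a sequence of configurations in $\mathcal G_L$. By (4) and (19), the functions $x\mapsto a_{\lceil Lx\rceil}$ form a cheap sequence. Indeed, viewed from outside $[-N,2N]$ the limits are the constants $0$ and $1$, at which $I$ vanishes.

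Lemmas 2–4 and the strict monotonicity of $h$ now show that $a\to u$ viewed from $t_A$, and give the statements about $H$ in (ii). The corresponding statements hold for $b$ and $G$ viewed from $t_B$.

Since $0<u<1$, both $t_A/L$ and $(N-t_A)/L$ tend to infinity. Let $\tilde v$ be a limit point of $b$ viewed from $t_A$. The identity $a=(1-b)(1-e^{-H})+e^{-H}m$ and flatness give $u=(1-\tilde v)(1-e^{-h})$. So $\tilde v=v$ by (8).

If $(t_A-t_B)/L$ were unbounded, some such limit would be $0$ or at least $\theta$. Hence it is bounded, and it tends to zero because $g$ is strictly increasing. ∎

### 4.3. Fluctuations of the cut

**Lemma 11.** *For every $\varepsilon>0$ there is $R$ such that, for large $L$, with $\hat{\mathbb P}$-probability at least $1-\varepsilon$ we have $t\in[3L^2,N-3L^2]$ and $[\delta]\le R$.*

*Proof.* By Lemma 10 there is a fixed $x_0\ge1$ such that, on $\mathcal G_L$ and for large $L$, we have $t_B\ge0$ and
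$$J(1-b)_i=c-G_i\le e^{-2\gamma}\qquad\text{for }i>t_B+x_0L.$$
This condition depends only on $B$. We may therefore apply Lemma 7 conditionally on $B$, with center $t_B$. Since $|t_A-t_B|\le L$ on $\mathcal G_L$ for large $L$, it follows that $[m^+]$ is tight with center $t$. Symmetrically, the reflected norm of $m'^+$ is tight.

When both norms are bounded, Lemma 7 and the bounds on $\max A$ and $\min B$ give $t\in[3L^2,N-3L^2]$. So with probability at least $1-\varepsilon$, the event $\mathcal G_L$ holds, $t$ is in this range, and
$$[m]\le R',\qquad\Big|\sum_{i\le j}m'_i\Big|\le R'\sqrt L\,e^{\alpha x_j}\quad\text{for all }j,\tag{20}$$
for a suitable $R'$. It remains to prove deterministically that $[\delta]$ is bounded along any sequence of such configurations.

Put $W=(W_1,W_2)=(H-h,\,g-G)$ and $\zeta=(1-u)m-um'$. Summation by parts, (20) and the exponential decay of $u$ and $u'$ give $[\zeta]\le CR'$. By (18),
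$$\delta=\zeta+Y(\tilde M_{11}W_1+\tilde M_{12}W_2),\tag{21}$$
where
$$\tilde M_{11}=\frac{\Phi(H,G)-\Phi(h,G)}{H-h},\qquad\tilde M_{12}=\frac{\Phi(h,G)-\Phi(h,g)}{g-G}.$$
Define the second row of $\tilde M$ symmetrically. By Lemma 10(i), $\tilde M\to M$ locally uniformly. Moreover $0\le\tilde M_{12}\le Ch$. Since $0<\partial_h\Phi(h,g)\le e^{-|h-g|}$, Lemma 10(ii) gives $\limsup\tilde M_{11}\le1-\theta$ whenever $|x_i|\to\infty$.

Use the norm
$$\|W\|_*=\sup_i\max\big(e^{\alpha x_i}|W_{1,i}|,\ e^{-\alpha x_i}|W_{2,i}|\big),$$
which is finite. Applying $J$ to (21) and to its mirror image gives
$$W=J(Y\tilde MW)+\mathcal R,\qquad\|\mathcal R\|_*\le C_{R'}L^{-1/2}.\tag{22}$$

Suppose that $\sqrt L\,\|W\|_*\to\infty$ along a subsequence, and put $\tilde W=W/\|W\|_*$. By flatness, $JY\le c+o(1)$ uniformly. In the first component of (22), the term involving $\tilde M_{12}$ carries the weight $he^{2\alpha x}$, which tends to zero at both ends.

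So for any $\varepsilon'>0$ there is $x_1$ such that, for $|x_i|>x_1$,
$$e^{\alpha x_i}|\tilde W_{1,i}|\le ce^\alpha(1-\theta+\varepsilon')+o(1).$$
The right side is less than $e^{-\gamma}$ if $\varepsilon'$ is small and $L$ is large. The second component is symmetric. Hence the supremum defining $\|\tilde W\|_*=1$ is attained in $|x_i|\le x_1$.

By (22), $\tilde W$ is locally equi-Lipschitz up to $o(1)$. Along a further subsequence it converges locally uniformly to some $Z\ne0$ with $Z=O(e^{\alpha|x|})$. Since $Y\to1$ weakly, $Z=K(MZ)$.

The choice of $t_A$ gives $|W_{1,t}|\le c/L$, so $Z_1(0)=0$. This contradicts Lemma 4, because $h'(0)\ne0$. Thus $\sqrt L\,\|W\|_*$ is bounded. By (9) and (21), so is $[\delta]$. ∎

*Proof of Theorem 2.* On the event of Lemma 11, (15) gives $|T-t|\le C_R\sqrt L$. Move the center to the multiple $t'$ of $\tau$ with $t'\le T<t'+\tau$. This changes $u$ by at most $C_RL^{-1/2}$ in the norm $\|\cdot\|$. By (9), $[\delta]\le R''$ with center $t'$, where $R''$ depends only on $R$.

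Hence $\mathbb P(\mathcal A_{R''})\ge(1-\varepsilon)q_N$ for large $L$. Together with (17), this gives
$$\chi\le\liminf\frac{q_N}\Theta\le\limsup\frac{q_N}\Theta\le\frac{\min(\chi,C_{R''})}{1-\varepsilon}.$$
So $\chi<\infty$, and letting $\varepsilon\to0$ proves (2). The sequence $N(L)$ was arbitrary, so the convergence is uniform. ∎

## 5. Proof of Theorem 1

For $L\ge(\log n)^3$, part (i) is Theorem 1(ii) of Berestycki and Pymar (2012), quoted in Section 1.1, and the other two cases do not arise. Passing to subsequences, we may assume that $L\le(\log n)^3$. Put $\lambda=\chi L^{-1/2}e^{-\kappa L}$, so that $\mu_n=n\lambda$.

A *crossing* of an arc is an open path inside it from its first $L$ vertices to its last $L$ vertices. An arc of length $N+2L$ has no crossing with probability $q_N$. A path passing over an arc of length at least $2L$ contains a crossing of it.

Call a vertex *long* if it is connected to a vertex at distance at least $L^4$. A component with more than $2L^4$ vertices consists of long vertices.

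**Lemma 12.** (i) *The probability that the graph induced on a given arc of length $L^4$ has two components containing crossings is at most $L^2e^{-L^2/3}$ for large $L$.*

(ii) *Fix $\varepsilon>0$. For large $L$, the number of long vertices in an arc of length $\ell\in[L^5,n/2]$ is within $\varepsilon\ell$ of $\theta\ell$, except with probability at most $CL^4\exp(-\varepsilon^2\ell/(CL^4))$.*

*Proof.* (i) Split the arc into $L^3$ blocks of length $L$, and fix $x,y$ in the first block. For $k=2,\dots,L^3$ in turn, reveal the edges of the arc with an endpoint before block $k$.

If $x$ and $y$ both reach the last block, the revealed edges join them to vertices $x_k$ and $y_k$ of block $k$. If they lie in different components, then $x_k\ne y_k$ and the unrevealed edge $x_ky_k$ must be closed. The probability of this for all $k$ is at most $(1-p)^{L^3-1}$. Now sum over $x$ and $y$.

(ii) The probability that a vertex is long is the same as on $\mathbb Z$. It is at most $\theta+o(1)$, by comparison with a Poisson$(c)$ branching process.

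For the lower bound use Lemma 8 with center $L^5$. Since deleting vertices only shrinks $A$, and vertices of $A$ near the center are long, the probability is at least $\int_x^{x+1}u-o(1)$ for every fixed $x$. Let $x\to-\infty$.

Finally, being long depends only on the edges within distance $L^4+L$. Apply Hoeffding's inequality in each residue class modulo $4L^4$. ∎

Divide the circle into consecutive *cells* of length $(1+o(1))L^5$. Call a cell *cut* if it has no crossing. Cells are cut independently, with probability $(1+o(1))\lambda L^5$ by Theorem 2.

Extend each cell by the next $L^4$ vertices. Call the cell *bad* if its extension has no crossing, or contains an arc of length $L^4$ as in Lemma 12(i). Otherwise call it *good*. Cut cells are bad, and bad cells also have probability $(1+o(1))\lambda L^5$. Whether a cell is bad is independent of the status of all nonadjacent cells.

We use two deterministic facts.

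(A) If some cell is cut, then every component lies in a maximal run of uncut cells, possibly empty, together with the two cut cells bounding it. This holds because no open path passes over a cut cell.

(B) In a run of good cells, all long vertices outside the first cell lie in one component. Indeed, crossings of consecutive extensions both cross their overlap, so they are connected. Each such long vertex is connected to a crossing of an arc of length $L^4$ lying in one of these extensions, and hence to the crossing of that extension.

*Proof of Theorem 1(i) and (ii).* The expected number of bad cells that are not cut is $o(\mu_n)$, so with high probability there are none. The positions of the cut cells, divided by $n$, converge to a Poisson process of rate $\mu=\lim\mu_n$. By Lemma 12(ii), the empirical measure of the long vertices, with positions and masses divided by $n$, converges to $\theta$ times Lebesgue measure.

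If no cell is cut, (B) gives one component of size $\theta n+o(n)$, and all others have size $o(n)$. Otherwise (A) and (B) give, for each arc between consecutive cut cells, one component whose size is $\theta$ times the length of the arc, up to $o(n)$. Again all other components have size $o(n)$. ∎

*Proof of Theorem 1(iii).* Let $\ell=\lambda^{-1}\log\mu_n=o(n)$, and fix a small $\varepsilon>0$.

With high probability some cell is cut. The expected number of cut cells followed by an uncut run of length $(1+\varepsilon)\ell$ is $\mu_n^{-\varepsilon+o(1)}$, which tends to zero. By (A), with high probability every component lies in an arc of length $(1+2\varepsilon)\ell$.

For the lower bound we use the Lovász local lemma [Alon and Spencer (2016), Lemma 5.1.1] in the following form. If each of $k$ events has probability at most $x(1-x)^2$ and is independent of all but two of the others, then none occurs with probability at least $(1-x)^k$.

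Taking $x=(1+o(1))\lambda L^5$, a given run of length $(1-\varepsilon)\ell$ is good with probability at least $\mu_n^{-1+\varepsilon-o(1)}$. There are $\mu_n^{1-o(1)}$ such runs separated from one another by a cell, and they are independent. So with high probability one of them is good.

Finally, divide the circle into at most $\mu_n$ arcs of length $(1+o(1))\varepsilon\ell$. Since $\lambda$ is exponentially small in $L$, Lemma 12(ii) and a union bound show that with high probability the density of long vertices is within $\varepsilon$ of $\theta$ in each of them. Together with (B) and the two preceding bounds, this gives $|\Lambda^1-\theta\ell|\le C\varepsilon\ell$ with high probability. ∎

*Proof of Corollary 1.* (i) We have $\mu_n=\chi(\log n/L)^{1/2}e^{-s_n}$. This tends to $0$, $\infty$ or $\chi\sqrt\kappa\,e^{-s}$ according as $s_n$ tends to $+\infty$, $-\infty$ or $s$. In the last case the limit law of $\Lambda^1/n$ is not a point mass. Apply Theorem 1 along subsequences. Bounded $L$ is covered by the result of Berestycki and Pymar for $L=o(\log n)$.

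(ii) Since $\psi(a,\cdot)$ is convex and vanishes at $0$, we have $\psi(a,yh)\ge y\psi(a,h)$ for $y\ge1$. Also $\mathcal T$ shrinks as $c$ increases. Hence $\kappa(c)/c$ is nondecreasing, so $\kappa$ is strictly increasing and unbounded. It tends to $0$ as $c\downarrow1$, because $\kappa\le c\theta/4$. Put $c_*=\inf\{c>1:a\kappa(c)>1\}$, and apply Theorem 1 with $\mu_n=n^{1-a\kappa(c)+o(1)}$. ∎
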